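# Nearly Instance-Optimal Hash Trees for Hamming Near Neighbor Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni and Beaglehole asked whether one can efficiently build a random coordinate tree that is optimal, on the worst query, for a given dataset. We obtain the optimal exponent up to a logarithmic factor. If the best random tree succeeds with probability $n^{-\rho^*}$ and the dimension is $n^{o(1)}$, ours succeeds with probability $n^{-\rho^*\log_2(4/\rho^*)-o(1)}$. Our trees may discard points. For trees that keep every point in buckets of constant size, we show that such a guarantee is intractable. We also determine the exact worst-case exponent of coordinate trees for every approximation factor $c>1$. It is always strictly below $1/c$.

## 1. The problem and previous results

Let $P\subseteq\{0,1\}^d$ have $n\ge2$ points, and let $1\le r\le d$ be an integer. Write $|x-y|$ for Hamming distance. A *pair* is a couple $(p,q)$ with $p\in P$ and $|p-q|\le r$.

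A *tree* is a binary decision tree that tests single coordinates, never twice on a path. Each leaf stores one point of $P$. Each node is a subcube, and the data points in it form its *bucket*.

- A tree *finds* $(p,q)$ if $p$ and $q$ reach the same leaf and that leaf stores $p$.
- A tree *$c$-answers* $(p,q)$ if they reach the same leaf and its point is within $cr$ of $q$.

Define
$$\mathrm{OPT}(r)=\max_{\mathcal D}\ \min_{(p,q)}\ \Pr_{T\sim\mathcal D}[T\text{ finds }(p,q)],$$
where $\mathcal D$ ranges over all distributions on trees. Define $\mathrm{OPT}_c(r)$ in the same way with "$c$-answers".

Allowing $C$ points per leaf increases these quantities by a factor of at most $C$. Allowing $m$ stored points (*pivots*) at every node increases them by a factor of at most $m(d+1)$: cut the tree at a random depth and keep a random pivot.

**Worst-case results.**

- Bit sampling has exponent $1/c$ [IM].
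- Andoni and Beaglehole [AB] build trees with $m$ pivots per node and success probability $n^{-\rho}-2\varepsilon d$. Here $\rho$ must satisfy a one-step condition at every bucket, and one can take $\rho\le1/c'$, where $c'=c(1-1/m)$. Preprocessing takes $O(\varepsilon^{-2}nd^2\log^2d)$ time and a query takes $O(md^2)$ time.
- The best previous exponent for coordinate trees with pivots is due to Andoni, Razenshteyn and Shekel Nosatzki [ARS]. It is asymptotic to $1/(c\ln4)$ for large $c$.
- With general partitions, Andoni and Razenshteyn [AR] obtain the exponent $1/(2c-1)$.

**Adaptive results.** The paper [AB] leaves efficient instance optimality open and proves no approximation to the optimum. Data-sensitive LSH [HM, CPT] tunes the parameters of a fixed hash family. Dubiner [D] treats data with independent coordinates. Khanna, Padaki and Waingarten [KPW] obtain query time $o(nd)$ for Gaussian-like query distributions that admit a perfect balanced halfspace tree. I know of no earlier algorithm that competes with all random coordinate trees on arbitrary data and worst-case queries.

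## 2. Results

Running times count real arithmetic operations, including powers. Our trees have at most $n$ leaves and are queried in $O(d)$ time.

For $\rho,a\in(0,1)$, put $\theta=1-\rho$ and
$$R_\rho(a)=\frac{a^\theta+(1-a)^\theta-1}{a(1-a^\theta)}.$$
Let $\rho(c)$ be the least $\rho\in(0,1)$ such that
$$(c-1)R_\rho(a)\ge2\quad\text{for all }a\in(0,1).\tag{1}$$

**Theorem 1 (the exact worst-case exponent).** Fix $c>1$.

**(a)** Let $m>1$ satisfy $c'=c(1-1/m)>1$. In time $n\,\mathrm{poly}(d)/\varepsilon^2$ one can sample a tree that $c$-answers each pair with probability at least $n^{-\rho(c')}/m-\varepsilon$. For a suitable $m=\Theta_c(\log n)$, the first term is $\Omega_c(n^{-\rho(c)}/\log n)$.

**(b)** For every fixed $0<\rho<\rho(c)$ and all large $n$, there is an instance with $d=O(\log n)$ with the following property. For every random tree with $B$ pivots per node, some pair has probability only $O((B+\log n)n^{-\rho})$ of meeting a pivot within $cr$ of $q$ on its common path.

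**(c)** The exponent satisfies
$$\log_2\frac{2c}{2c-1}<\rho(c)\le\min\Big\{\frac1{1+1.05(c-1)},\ \frac1{(c-1)\ln4}\Big\}<\frac1c .$$

Part (a) improves the worst-case exponent of [AB] for every $c$ and $m$ with $c'>1$. Part (b) applies to the trees of both [AB] and [ARS]. Numerically, $\rho(2)\approx0.419$. The lower bound in (c) is the bit-sampling exponent of uniformly random instances, so those instances are not the hardest.

Call $\kappa\in(0,1]$ *admissible* if
$$\mathrm{OPT}(r)\ge(r+1)n^{-\kappa}\qquad\text{or}\qquad \mathrm{OPT}(2r)\ge2n^{-\kappa}.$$
If $d=n^{o(1)}$ and $\mathrm{OPT}(r)=n^{-\rho^*}$ with $\rho^*$ bounded away from $1$, then some $\kappa=\rho^*+o(1)$ is admissible.

For $\rho\in(0,1)$ and $\beta=\rho/(1-\rho)$, define
$$\Phi(\rho,\kappa)=\min_{J\in\{0,1,2,\dots\}}\Big(J\kappa+\frac{\beta}{2^J+\beta}\Big).$$
Taking $J=0$ gives $\Phi\le\rho$. If $\kappa\le\beta$, taking $J=\lfloor\log_2(\beta/\kappa)\rfloor$ gives $\Phi\le\kappa\log_2(2\beta/\kappa)$, because $x-\log_2x\le1$ on $[1,2]$.

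**Theorem 2 (near instance optimality).** In parts (a)–(c), an admissible $\kappa$ is given.

**(a)** In time $n\,\mathrm{poly}(d)/\varepsilon^2$ one can sample a tree that finds each pair with probability at least
$$e^{-1}\,n^{-\kappa\log_2(4/\kappa)}-\varepsilon .$$

**(b)** With $c,m,c'$ as in Theorem 1, in the same time one can sample a tree that $c$-answers each pair with probability at least $n^{-\Phi(\rho(c'),\kappa)}/m-\varepsilon$.

**(c)** Let $\Phi=\Phi(\frac1{2c-1},\kappa)$. There is a $c$-approximate near neighbor structure with polynomial preprocessing, expected query time $n^{\Phi+o(1)}\mathrm{poly}(d)$ and expected space $n^{1+\Phi+o(1)}\mathrm{poly}(d)$. It succeeds on each query with probability at least $0.9$.

**(d)** Suppose instead that $\mathrm{OPT}_c(r)\ge(r+1)n^{-\kappa}$ for a given $\kappa<1$. In time $n^2\mathrm{poly}(d)/\varepsilon^2$ one can sample a tree that $(c+2)$-answers each pair with probability at least $n^{-2\sqrt\kappa}-\varepsilon$.

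The exponent in (c) never exceeds that of [AR]. It is strictly smaller when $\kappa<\frac1{2c-1}-\frac1{4c-3}$, and it tends to $0$ with $\kappa$. If $\kappa$ is unknown, one can guess $n^\kappa$ among the powers of two. This loses a factor $O(\log n)$ in success probability and increases $\kappa$ by at most $1/\log_2 n$.

Fix a constant $C\ge1$. Call a tree *isolating* if every leaf contains at most $C$ data points. The instance-optimal objective of [AB] is the worst-case probability that such a tree keeps a pair in one leaf.

**Theorem 3 (hardness for isolating trees).** Consider instances on which some random isolating tree keeps each $p\in P$ together with each $q$ within distance $2r$ of it, with probability at least $1/2$. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(N^{O(\log\log N)})$, no polynomial-time algorithm samples, on all such instances, an isolating tree that keeps each pair together with probability at least $n^{-1/10000}$.

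On the same instances $n^\kappa=4$ is admissible, so Theorem 2(a) gives success probability $\Omega(1/\log^2n)$.

**Method.** We measure a weighted bucket by an $\ell_\alpha$ norm and split it whenever this increases the total norm. If no coordinate does so, we construct a query distribution that is hard for every tree. When OPT is large, the weights must then be concentrated, and we can afford to double $\alpha-1$. For large $\alpha$ we store the heaviest point. Finally, a game at each node, as in [AB], turns this weighted guarantee into a guarantee for every pair.

## 3. The function $\rho(c)$

We first prove Theorem 1(c). Put $b=1-a$ and $A=\ln(1/a)$, and let $H=aA+b\ln(1/b)$. We use the standard inequality $H\ge(4\ln2)ab$.

Since $a^\theta+b^\theta-1\ge\rho H$ and $1-a^\theta\le b$, we have $R_\rho\ge4\rho\ln2$. This gives the bound $1/((c-1)\ln4)$.

For the other upper bound, write $R_\rho=(\rho/\theta)(X+Y)$, where
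$$X=\frac{\theta(a^{-\rho}-1)}{\rho(1-a^\theta)},\qquad Y=\frac{\theta b(b^{-\rho}-1)}{\rho a(1-a^\theta)}.$$
The function $\mathrm{sh}(x)=\sinh(x)/x$ is increasing and at least $1$ for $x>0$. Hence
$$X=e^{A/2}\frac{\mathrm{sh}(\rho A/2)}{\mathrm{sh}(\theta A/2)}\ge\frac{e^{A/2}}{\mathrm{sh}(A/2)}=\frac Ab .$$

- If $a\ge1/2$, convexity of the exponential gives $Y/X\ge b\ln(1/b)/(aA)$. So $X+Y\ge H/(ab)>2.1$.
- If $a\le1/2$, the inequality $x^\rho\le\theta+\rho x$ gives $b^{-\rho}-1\ge\rho a/(\theta+\rho b)$ and $1-a^\theta\le\theta b/(\theta+\rho a)$. Thus $Y\ge(\theta+\rho a)/(\theta+\rho b)\ge a/b$. Since $A+3.1a\ge1+\ln3.1>2.1$, we get $X+Y\ge(A+a)/b>2.1$.

So (1) holds at $\rho=1/(1+1.05(c-1))$.

At $a=1/2$, condition (1) says that $\rho\ge\log_2\frac{2c}{2c-1}$. Together with continuity, this shows that the least value $\rho(c)$ exists. At $a=1/2$ the numerator of $R_\rho$ has derivative $0$, and its denominator has derivative $1-(1+\theta)2^{-\theta}<0$. So $1/2$ does not minimize $R_\rho$, and the lower bound is strict. ∎

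As a function of $\rho$, the numerator of $R_\rho(a)$ is convex and vanishes at $0$, while the denominator decreases. So $R_\rho(a)/\rho$ increases with $\rho$, and therefore
$$\rho(c')\le\rho(c)\,\frac{c-1}{c'-1}\qquad(1<c'\le c).\tag{2}$$

## 4. Analysis of one node

Fix a bucket $Q\subseteq P$ and nonzero weights $w\in\mathbb R_{\ge0}^Q$. Give each $p\in Q$ a fractional noise vector $\eta(p)$ in
$$K=\Big\{\eta\in[0,1]^d:\sum_i\eta_i\le r\Big\}.$$
A pair $(p,q)$ corresponds to the noise vector $p\oplus q$.

Fix $\alpha>1$, and put $\theta=1/\alpha$ and $\rho=1-\theta$. Let $\nu(p)=w(p)^\alpha/\|w\|_\alpha^\alpha$. For a coordinate $i$ and a bit $z$, define
$$a_z=\Pr_{p\sim\nu}[p_i=z],\qquad f_z=\mathbb E_{p\sim\nu}[\eta_i(p)\mid p_i=z],$$
with $f_z=0$ if $a_z=0$. Set
$$N_i=a_0f_0+a_1f_1,\qquad \Gamma_i=(1-f_0)a_0^\theta+(1-f_1)a_1^\theta .$$
Then $\sum_iN_i\le r$. We say that $(w,\eta)$ is *stuck at $\alpha$* if $\Gamma_i\le1$ for all $i$. Equivalently, every coordinate satisfies
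$$f_0a_0^\theta+f_1a_1^\theta\ \ge\ S:=a_0^\theta+a_1^\theta-1.\tag{3}$$

**Lemma 4.** Let $w^z(p)=(1-\eta_i(p))w(p)$ on $Q_z=\{p\in Q:p_i=z\}$. Then $\|w^0\|_\alpha+\|w^1\|_\alpha\ge\Gamma_i\|w\|_\alpha$. If $\Gamma_i>1$, both $Q_0$ and $Q_1$ are nonempty.

*Proof.* Jensen's inequality gives $\|w^z\|_\alpha^\alpha\ge\|w\|_\alpha^\alpha\,a_z(1-f_z)^\alpha$. A coordinate that is constant on $Q$ has $\Gamma_i\le1$. ∎

Define
$$\Delta(x;p,\eta)=\sum_{i:x_i=p_i}\eta_i+\sum_{i:x_i\ne p_i}(1-\eta_i),\qquad g_x(p,\eta)=\Big(1-\frac{\Delta(x;p,\eta)}{cr}\Big)_+ .$$
The function $g_x$ is convex in $\eta$. At $\eta=p\oplus q$ we have $\Delta=|x-q|$, so $g_x$ is at most the indicator of $|x-q|\le cr$.

**Lemma 5.** Let $\rho=\rho(c')$. If $(w,\eta)$ is stuck at $\alpha$, then some $x\in Q$, computable in time $O(|Q|d)$, satisfies
$$\sum_pw(p)g_x(p,\eta(p))\ge\|w\|_\alpha/m .$$

*Proof.* Draw $x,p\sim\nu$ independently. The contribution of coordinate $i$ to $\mathbb E\,\Delta(x;p,\eta(p))$ is
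$$F_i=2a_0a_1+\sum_za_zf_z(1-2a_{1-z}).$$
We claim that $F_i\le c'N_i$, that is,
$$\sum_za_zf_z(c'-1+2a_{1-z})\ge2a_0a_1.\tag{4}$$
This is clear if $a_0a_1=0$. Otherwise $S>0$, and condition (1) for $c'$ at $a=a_{1-z}$ rearranges to
$$(c'-1+2a_{1-z})S\ge2a_{1-z}a_z^\theta.$$
Multiply by $a_zf_z/S$, sum over $z$, and apply (3). This proves (4).

Thus $\mathbb E\,\Delta\le c'r$. Choose $x\in Q$ minimizing the affine function $x\mapsto\mathbb E_p\,\Delta(x;p,\eta(p))$. Then $\mathbb E_p\,g_x\ge1-c'/c=1/m$. Finally, $w(p)=\|w\|_\alpha\nu(p)^\theta\ge\|w\|_\alpha\nu(p)$. ∎

The next lemma turns the failure of single coordinates into a bound on all trees.

**Lemma 6.** Suppose that $(w,\eta)$ is stuck at $\alpha$, and let $\sigma=\rho/(1+\rho)$. There are a product probability measure $\mu$ on the cube and a random $(p,q)$ with $p\sim\nu$ such that $\mathbb E|p-q|\le r$ and
$$\Pr[q\in L\mid p]=\mu(L)^\sigma\quad\text{for every subcube }L\ni p .$$

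*Proof.* For coordinate $i$, put $Z=a_0^{1+\rho}+a_1^{1+\rho}$ and $\mu_i(z)=a_z^{1+\rho}/Z$. Given $p$, independently keep each bit with probability $\mu_i(p_i)^\sigma$ and flip it otherwise. This defines $q$ and gives the subcube identity.

It remains to show that $\Pr[q_i\ne p_i]\le N_i$. Since $(1+\rho)\sigma=\rho$, this probability equals $1-Z^{1-\sigma}$. Let $a\le b$ be the two numbers $a_0,a_1$. Multiplying (3) by $a^\rho$ and using $a^\rho a_z^\theta\le a_z$ gives
$$N_i\ge1-b-a^\rho(1-b^\theta).$$
On the other hand, $(1+\rho)(1-\sigma)=1$, so
$$
\begin{aligned}
Z^{1-\sigma}-b&=(1-\sigma)\int_0^1a^{1+\rho}\,(b^{1+\rho}+ta^{1+\rho})^{-\sigma}\,dt\\
&\ge a^\rho(1-\sigma)\int_0^1a\,(b+ta)^{-\sigma}\,dt\\
&=a^\rho(1-b^{1-\sigma})\ \ge\ a^\rho(1-b^\theta).
\end{aligned}
$$
The two bounds together give $1-Z^{1-\sigma}\le N_i$. ∎

**Lemma 7.** If $\kappa$ is admissible and $(w,\eta)$ is stuck at $\alpha$, then
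$$\|w\|_{2\alpha-1}\ge n^{-\kappa/\alpha}\|w\|_\alpha .$$

*Proof.* Take $(p,q)$ from Lemma 6. By Markov's inequality, $|p-q|\le r$ with probability at least $1/(r+1)$, and $|p-q|\le2r$ with probability at least $1/2$. By admissibility, some fixed tree therefore finds $(p,q)$ with probability at least $n^{-\kappa}$.

Sum over its leaves $L$ whose stored point $x_L$ lies in $L$. These points are distinct, and $\sum_L\mu(L)\le1$. Hölder's inequality gives
$$n^{-\kappa}\le\sum_L\nu(x_L)\mu(L)^\sigma\le\|\nu\|_{1+\rho}=\big(\|w\|_{\alpha(1+\rho)}/\|w\|_\alpha\big)^\alpha .$$
Finally, $\alpha(1+\rho)=2\alpha-1$. ∎

## 5. From weighted queries to every query

Associate with each possible leaf a *reward* $g(p,\eta)\in[0,1]$. The reward is either one of the functions $g_x$ or does not depend on $\eta$. A pair earns $g(p,p\oplus q)$ if $p$ and $q$ both reach that leaf. It earns $0$ if they are separated.

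**Lemma 8.** Let $1<\alpha_0<\dots<\alpha_J$ with $J=O(d)$, and let $\gamma_0,\dots,\gamma_J\in(0,1]$. Assume the following for all $Q$, $w$ and $\eta$.

1. If $j<J$ and $(w,\eta)$ is stuck at $\alpha_j$, then $\gamma_{j+1}\|w\|_{\alpha_{j+1}}\ge\gamma_j\|w\|_{\alpha_j}$.
2. If $(w,\eta)$ is stuck at $\alpha_J$, then in time $|Q|\tau$ we can compute a leaf with $\sum_pw(p)g(p,\eta(p))\ge\gamma_J\|w\|_{\alpha_J}$.

Then in time $n\tau\,\mathrm{poly}(d)/\varepsilon^2$ we can sample a tree in which each pair has expected reward at least
$$\gamma_0\,n^{-(1-1/\alpha_0)}-\varepsilon.$$

*Proof.* Put $\Psi(w)=\max_j\gamma_j\|w\|_{\alpha_j}$. A *promise* for $Q$ is a vector $s\in[0,1]^Q$ with $\langle s,w\rangle\le\Psi(w)$ for all $w\ge0$. Every node will carry a promise. The root carries the constant vector $\gamma_0n^{-(1-1/\alpha_0)}$, which is a promise by Hölder's inequality.

A *move* $M$ is one of the following.

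- A leaf, with payoff $u_M(p,\eta)=g(p,\eta)$.
- A coordinate $i$ that is nonconstant on $Q$, together with promises $s^0,s^1$ for the two children. Its payoff is $u_M(p,\eta)=(1-\eta_i)s^{p_i}(p)$.

*Finding one move.* Given $(w,\eta)$, we can find a move with
$$\sum_pw(p)u_M(p,\eta(p))\ge\Psi(w).\tag{5}$$
Let $j$ be the largest index attaining $\Psi(w)$, and let $\alpha=\alpha_j$. If $(w,\eta)$ is stuck at $\alpha$, assumption 1 forces $j=J$, and assumption 2 supplies a leaf.

Otherwise choose $i$ with $\Gamma_i>1$ and set
$$s^z(p)=\gamma_j\big(w^z(p)/\|w^z\|_\alpha\big)^{\alpha-1},$$
with $s^z=0$ if $w^z=0$. By Hölder's inequality $s^z$ is a promise. Also $\langle s^z,w^z\rangle=\gamma_j\|w^z\|_\alpha$. Lemma 4 now gives (5).

*The game at a node.* We use two standard regret bounds. Both hold for arbitrary loss sequences of length $T$.

- Hedge on at most $n$ experts, with losses in $[-1,1]$, has regret $O(\sqrt{T\ln n})$ [FS].
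- Projected subgradient descent, with convex $G$-Lipschitz losses on a convex set of diameter $D$, has regret $O(GD\sqrt T)$ [Z].

Here $\ln n\le d$, the set $K$ has diameter at most $\sqrt{2r}$, and each $u_M(p,\cdot)$ is convex and $\max(1,\sqrt d/r)$-Lipschitz. So both regrets are $O(\sqrt{dT})$.

Consider a node with bucket $Q$ and promise $s$. In round $t$, Hedge selects a distribution $w_t$ on $Q$. For each $p$, a separate copy of subgradient descent selects $\eta_t(p)\in K$. We compute a move $M_t$ satisfying (5). Expert $p$ receives the loss $u_{M_t}(p,\eta_t(p))-s(p)$. The descent algorithm for $p$ receives the loss function $u_{M_t}(p,\cdot)$.

Because $s$ is a promise, Hedge has nonnegative loss in every round. Hence, for all $p\in Q$ and $\eta\in K$,
$$\frac1T\sum_tu_{M_t}(p,\eta)\ \ge\ \frac1T\sum_tu_{M_t}(p,\eta_t(p))-O(\sqrt{d/T})\ \ge\ s(p)-O(\sqrt{d/T}).$$
Choose $T=O(d^3/\varepsilon^2)$ so that the last error is at most $\delta=\varepsilon/(d+1)$. Play $M_t$ for a uniformly random $t$. If it is a split, recurse with its two promises.

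*Conclusion.* All splits are nonconstant on their buckets. So the depth is at most $d$ and there are at most $n$ leaves. By backward induction, a pair that reaches a node of depth $h$ with promise $s$ has expected reward at least $s(p)-(d+1-h)\delta$. At the root this is the claim. The buckets at each depth are disjoint, which gives the running time. ∎

## 6. Proofs of the upper bounds

**Theorem 1(a).** Apply Lemma 8 with $J=0$, $\alpha_0=1/(1-\rho(c'))$, $\gamma_0=1/m$ and the rewards $g_x$. Lemma 5 gives assumption 2. By (2), $\rho(c')\le\rho(c)+O_c(1/m)$ for large $m$, which gives the last assertion. ∎

For Theorem 2(a)–(c) we take
$$\alpha_{j+1}=2\alpha_j-1,\qquad\gamma_j=n^{-\kappa/\alpha_j}\gamma_{j+1}.$$
Lemma 7 gives assumption 1. Once assumption 2 is checked, the expected reward is at least $\gamma_Jn^{-E}-\varepsilon$, where
$$E=1-\frac1{\alpha_0}+\kappa\sum_{j<J}\frac1{\alpha_j}.\tag{6}$$
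Admissibility implies $1/\kappa\le\log_2n\le d$, so each $J$ below is $O(d)$.

**Theorem 2(a).** Let $k=\lfloor\log_2(1/\kappa)\rfloor$ and $\beta=2^{-k}$. Then $\kappa\le\beta<2\kappa$ and $\beta\le1$. Take $\alpha_0=1+\beta$, and let $J$ be the least index with $\alpha_J\ge\ln n$.

A leaf storing $x$ has reward $\mathbf 1[p=x]$. Storing the heaviest point earns $\|w\|_\infty\ge e^{-1}\|w\|_{\alpha_J}$, so we may take $\gamma_J=1/e$.

Pairing the terms $i$ and $-i$ shows that $\sum_{i\ge-k}(1+2^i)^{-1}\le k+\frac12+\beta$. Therefore
$$E\le(\kappa k+\beta)+\frac\kappa2+\Big(\kappa\beta-\frac{\beta^2}{1+\beta}\Big).$$
The first bracket is at most $\kappa(\log_2(1/\kappa)+1)$, by the inequality $x-\log_2x\le1$ at $x=\beta/\kappa$. The last bracket is at most $\kappa\beta^2/(1+\beta)\le\kappa/2$. So $E\le\kappa\log_2(4/\kappa)$. ∎

**Theorem 2(b).** Let $\rho=\rho(c')$ and $\beta=\rho/(1-\rho)$, and let $J$ attain $\Phi(\rho,\kappa)$. Take $\alpha_j=1+2^{j-J}\beta$. Then $\alpha_J=1/(1-\rho)$, and (6) gives $E\le\Phi(\rho,\kappa)$. Lemma 5 gives assumption 2 with $\gamma_J=1/m$. ∎

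**Theorem 2(c).** Choose $J$ and the $\alpha_j$ as in (b), now with $\rho=1/(2c-1)$. A leaf holds a nonempty set $X\subseteq Q$ and has reward $|X|^{-\rho}\mathbf 1[p\in X]$.

Let $W$ be the largest weighted reward of such a leaf. It is found by sorting $w$. The $k$-th largest weight is at most $Wk^{\rho-1}=Wk^{-1/\alpha_J}$, so $\|w\|_{\alpha_J}\le(1+\ln n)W$. Thus we may take $\gamma_J=1/(1+\ln n)$.

On $k$ points, the structure of [AR] has constant success probability, polynomial preprocessing, query time $k^{\rho+o(1)}\mathrm{poly}(d)$ and space $k^{1+\rho+o(1)}\mathrm{poly}(d)$. At each leaf, build this structure on $X$ with probability $|X|^{-\rho}$.

One tree then has expected query time $n^{o(1)}\mathrm{poly}(d)$. The sets $X$ are disjoint, so its expected space is $n^{1+o(1)}\mathrm{poly}(d)$. Its success probability is at least a constant times the expected reward. Take $\varepsilon=\gamma_Jn^{-\Phi}/2$ and use $O(n^\Phi\log n)$ independent trees. ∎

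**Theorem 2(d).** Take $J=0$, $\rho=\sqrt\kappa$ and $\alpha=\alpha_0=1/(1-\rho)$. Let $B_x$ be the ball of radius $(c+1)r$ around $x$. A leaf storing $x$ has reward $\mathbf 1[p\in B_x]$. A pair that earns this reward is $(c+2)$-answered.

Suppose that $(w,\eta)$ is stuck, and let $\lambda=\max_{x\in P}\nu(B_x)$. Take $(p,q)$ from Lemma 6. As in Lemma 7, there is a tree such that, with probability at least $n^{-\kappa}$, we have $|p-q|\le r$ and the tree $c$-answers $(p,q)$. In that event $p\in B_{x_L}$, where $L$ is the common leaf. By Hölder's inequality,
$$n^{-\kappa}\le\sum_L\mu(L)^\sigma\nu(L\cap B_{x_L})\le\lambda^\sigma\sum_L\mu(L)^\sigma\nu(L)^{1-\sigma}\le\lambda^\sigma .$$
The maximizing $x$ can be found in time $O(n|Q|d)$. Since $(1-\rho)/\sigma\le1/\rho$, it satisfies
$$\sum_{p\in B_x}w(p)\ge\|w\mathbf 1_{B_x}\|_\alpha=\lambda^{1-\rho}\|w\|_\alpha\ge n^{-\kappa/\rho}\|w\|_\alpha.$$
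Apply Lemma 8 with $\gamma_0=n^{-\sqrt\kappa}$. ∎

## 7. The matching lower bound

We prove Theorem 1(b). The weighted sum over nodes used here is in the spirit of Dubiner's bounds for independent coordinates [D].

**The instance.** Since $\rho<\rho(c)$, condition (1) fails at some $a$. With $b=1-a$, this says that
$$a^\theta+\Big(1-\frac{2a}{c-1+2a}\Big)b^\theta<1 .$$
Choose $0<f<2a/(c-1+2a)$ such that $\lambda:=a^\theta+(1-f)b^\theta<1$.

Draw $n$ points from the product measure $\mu$ whose bits equal $1$ with probability $a$. Pick one of them uniformly as $p$. Form $q$ by changing each $0$ of $p$ to $1$ independently with probability $f$.

In each coordinate, $q$ differs from $p$ with probability $bf$. It differs from any other data point with probability $b(2a+f(1-2a))$, which exceeds $c\,bf$. Choose $\xi$ with
$$bf<\xi<b(2a+f(1-2a))/c.$$
Put $r=\lfloor\xi d\rfloor$, and let $d$ be a sufficiently large constant multiple of $\ln n$.

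By Hoeffding's inequality, with probability $1-o(1)$ the data points are distinct and the following event $\mathcal G$ holds: $|p-q|\le r$, and all other data points are farther than $cr$ from $q$.

For each subcube $L$ we have $\mathbb E\,e^{|P\cap L|}\le e^{2n\mu(L)}$. A union bound shows that, with probability at least $1-3^de^{-2d}$, all subcubes satisfy
$$|P\cap L|\le2n\mu(L)+2d.\tag{7}$$
Fix a set $P$ of $n$ distinct points for which (7) holds and $\Pr[\mathcal G\mid P]\ge1/2$.

**Bounding one tree.** Let $s_v=(1-f)^j$, where $j$ is the number of coordinates fixed to $0$ at node $v$. Given any $p\in v$, the query reaches $v$ with probability $s_v$. The values $s_v\mu(v)^\theta$ of two siblings sum to $\lambda$ times the value of their parent. Hence
$$\sum_vs_v\mu(v)^\theta\le\frac1{1-\lambda}.$$

Cut each path at its first node with $\mu(v)\le1/n$. By (7), each cut node contains at most $2d+2$ data points. Every remaining node has $\mu(v)\ge\min(a,b)/n$.

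On $\mathcal G$, success requires a remaining node on the common path that either stores $p$ or is a cut node. This has probability at most
$$\frac{B+2d+2}{n}\sum_vs_v\le\frac{B+2d+2}{n(1-\lambda)}\Big(\frac n{\min(a,b)}\Big)^\theta=O\big((B+\log n)n^{-\rho}\big).$$
Conditioning on $\mathcal G$ at most doubles this bound. Averaging over the random tree gives the required pair. ∎

## 8. Hardness for isolating trees

We prove Theorem 3. The reduction combines the set-cover gadget of Lund and Yannakakis [LY], the colour symmetry used in [FHKS], and a random lift of the coordinates. It relies on two published results.

- For some $\delta>0$, it is NP-hard to distinguish 3-colourable 5-regular graphs from those in which every 3-colouring leaves at least a $\delta$ fraction of the edges monochromatic [FHKS].
- If a two-prover game with bounded answer sets has value bounded away from $1$, its $\ell$-fold parallel repetition has value $2^{-\Omega(\ell)}$ [R].

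**The game.** Let the graph have $N$ vertices. The first prover receives a random edge and returns one of its six proper colourings. The second receives a random endpoint of that edge and returns a colour and an ignored bit. They win if they agree on the colour of the endpoint. Pad the questions with independent dummy values so that each prover has $5N$ equally likely questions. In the NO case the value is at most $1-\delta/2$.

Repeat the game $\ell$ times. Let $U$ be the disjoint union of the two question sets, and put
$$D=6^\ell,\qquad V=U\times[D],\qquad t=\lceil\log_2|V|\rceil,\qquad Z=2^t .$$
Choose $\ell=\Theta(\log\log N)$ so that the value in the NO case is at most $1/(4t^2)$. For each possible pair of questions $(u,u')$, acceptance of answers $(y,y')$ has the form $\pi(y)=\pi'(y')$, where $\pi,\pi':[D]\to[3]^\ell$ are both $2^\ell$-to-one.

**The dataset.** The coordinates are $V\times[Z]$, so $d\le2^{2t}$. Generate a random point as follows.

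1. Draw $(u,u')$ from the game, a uniform subset $W\subseteq[3]^\ell$, and a uniform map $h:V\to[Z]$.
2. Form the $D$-element set $E=\{(u,y):\pi(y)\in W\}\cup\{(u',y'):\pi'(y')\notin W\}$.
3. Put ones exactly at the coordinates $(v,h(v))$ with $v\in E$.

Let $P$ consist of $0$ and $2^{4t}$ independent such points, and let $r=\lfloor D/72\rfloor$. The instance has size $N^{O(\log\log N)}$.

Since $D^2\le Z$, two sampled points share at least 18 ones with probability at most $(D/Z)^{18}\le2^{-9t}$. So with probability $1-o(1)$ no two of them do. In particular, for large $N$ the points are distinct.

**YES case.** Fix a proper colouring. Each permutation of the three colours gives a perfect strategy, with the sign of the permutation as the ignored bit. On each question, these six strategies give each answer exactly once. Their products are $D$ perfect strategies for the repeated game, and they partition $V$. Each of them meets every set $E$ exactly once.

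Choose 18 distinct strategies at random, and test all coordinates $(v,z)$ with $v$ in one of them. Every nonzero data point has 18 ones among these coordinates, so the tests distinguish all data points. Each coordinate is tested with probability $18/D$. A query within distance $2r$ of $p$ is therefore separated from $p$ with probability at most $36r/D\le1/2$. So the instance satisfies the hypothesis of the theorem.

**NO case.** Call a coordinate set $S$ *short* if $|S|\le dt/(8D)$. Fix a short $S$, generate a random point as above, and let
$$\Lambda_u=\{y:((u,y),h(u,y))\in S\}.$$
Then $\mathbb E(|\Lambda_u|+|\Lambda_{u'}|)=2|S|/(Z|U|)\le t/4$. So this sum exceeds $t$ with probability at most $1/4$.

The probability that the sum is at most $t$ and $\pi(\Lambda_u)$ meets $\pi'(\Lambda_{u'})$ is also at most $1/4$. Otherwise, provers who share $h$ and answer uniformly from their lists would win with probability above $1/(4t^2)$.

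In the remaining event, $W$ avoids $\pi(\Lambda_u)$ and contains $\pi'(\Lambda_{u'})$ with probability at least $2^{-t}$. Hence a random point vanishes on $S$ with probability at least $2^{-t-1}$.

Divide the sampled points into $C$ nearly equal groups, and take a union bound over the groups and the at most $2^d$ short sets. With probability $1-o(1)$, at least $C+1$ data points vanish on each short set, counting $0$.

**Distinguishing the cases.** Suppose that the algorithm excluded by the theorem exists. In the YES case, let $S$ be the set of coordinates that its tree tests on the path of $0$. Let $q$ have ones at $r$ independent uniform coordinates. If $S$ is not short, $q$ stays with $0$ with probability at most
$$e^{-rt/(8D)}\le e^{-t/1152}\le\tfrac12n^{-1/10000}$$
for large $N$, using $r\ge D/144$ and $n\le e^{3t}$.

So $S$ is short with probability at least $\frac12n^{-1/10000}$. With probability $1-o(1)$, $n$ runs therefore produce a short set on which at most $C$ data points vanish. This property can be checked in polynomial time, and with probability $1-o(1)$ no such set exists in the NO case. We have thus decided the colouring problem in randomized time $N^{O(\log\log N)}$. ∎

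## 9. What remains open

Theorem 2 does not give exact instance optimality. I do not know whether the factor $\log(1/\kappa)$ is necessary for trees that may discard points. I also do not know whether the losses in Theorem 2(d) can be avoided. The benchmark here is the class of coordinate trees proposed in [AB], and competing with halfspace or ball cuts remains open.

## References

- [AB] A. Andoni, D. Beaglehole. Learning to hash robustly, guaranteed. ICML 2022; arXiv:2108.05433.
- [AR] A. Andoni, I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
- [ARS] A. Andoni, I. Razenshteyn, N. Shekel Nosatzki. LSH Forest: practical algorithms made theoretical. SODA 2017.
- [CPT] T. Christiani, R. Pagh, M. Thorup. Confirmation sampling for exact nearest neighbor search. arXiv:1812.02603.
- [D] M. Dubiner. A heterogeneous high dimensional approximate nearest neighbor algorithm. arXiv:0810.4188.
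- [FHKS] U. Feige, M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. SIAM J. Comput. 32(1), 172–195.
- [FS] Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. Games Econ. Behav. 29, 1999.
- [HM] S. Har-Peled, S. Mahabadi. Proximity in the age of distraction: robust approximate nearest neighbor search. arXiv:1511.07357.
- [IM] P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
- [KPW] S. Khanna, A. Padaki, E. Waingarten. Learning partition trees for nearest neighbor search. arXiv:2607.09909.
- [LY] C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. J. ACM 41, 1994.
- [R] R. Raz. A parallel repetition theorem. SIAM J. Comput. 27, 1998.
- [Z] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
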